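\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Missing connected partitions]{Missing connected partitions from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that removing one vertex from a graph leaves five or more components, or four components none of which is a single vertex. Tom showed that some list of sizes then cannot be realized by a partition of the graph into connected sets. The equivalent statement for trees goes back to Barth and Fournier. We give a self-contained proof of about one page, in which a single use of the pigeonhole principle replaces the numerical estimates and computer searches in Tom's proof. The sizes that we obtain differ from one another by at most one.
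\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A basic question about a graph is whether it can be cut into connected pieces of prescribed sizes. By the theorem of Gy\H{o}ri \cite{gyori} and Lov\'asz \cite{lovasz}, a $k$-connected graph can be cut into $k$ connected pieces of any sizes with the correct total. This paper concerns graphs with a cut vertex, where the answer is often negative.

If the vertices of an $n$-vertex graph $G$ cannot be divided into connected sets whose sizes are the parts of the integer partition $\lambda\vdash n$, then $G$ is said to be \emph{missing a connected partition of type $\lambda$}. Missing types give information about Stanley's \emph{chromatic symmetric function} \cite{stanley},
\begin{equation*}
X_G=\sum_{\kappa}\prod_{u\in V(G)}x_{\kappa(u)},
\end{equation*}
where $\kappa$ runs over the proper colourings of $G$ by positive integers. One calls $G$ \emph{$e$-positive} when $X_G$ has no negative coefficient in the basis of elementary symmetric functions. The link between the two notions is due to Wolfgang.

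\begin{lemma}\cite[Proposition 1.3.3]{wolfgang}\label{lem:wolfgang}
A connected $e$-positive graph has connected partitions of all types.
\end{lemma}

This has been the main tool in work on the following conjecture of Dahlberg, She, and van Willigenburg.

\begin{conjecture}\cite{dsvw}\label{conj:four}
Every $e$-positive tree has maximum degree at most $3$.
\end{conjecture}

Those authors showed that some type is missing whenever a cut vertex leaves at least $\log_2n+1$ components \cite{dsvw}, and Zheng showed that six components suffice \cite{zheng}. Tom then obtained the theorem that we reprove here; see also \cite{tomfpsac}.

\begin{theorem}\cite[Theorem 1.5]{tom}\label{thm:main}
Let $v$ be a cut vertex of an $n$-vertex graph $G$. Suppose that $G\setminus v$ has at least $5$ components, or has $4$ components each of order at least $2$. Then there is a partition $\lambda\vdash n$ such that $G$ is missing a connected partition of type $\lambda$.
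\end{theorem}

By Lemma \ref{lem:wolfgang}, an $e$-positive tree therefore has maximum degree at most $4$, and each of its vertices of degree $4$ has a leaf as a neighbour. See \cite{li} for later work on Conjecture \ref{conj:four}.

Theorem \ref{thm:main} also has an earlier history. Graphs with connected partitions of all types were introduced by Barth, Baudon, and Puech \cite{bbp}, and are called \emph{decomposable} or \emph{arbitrarily partitionable}. Hor\v{n}\'ak and Wo\'zniak \cite{hw} bounded the maximum degree of such a tree by $6$. Barth and Fournier \cite{bf} lowered the bound to $4$ and showed that every vertex of degree $4$ is adjacent to a leaf. Their result is equivalent to Theorem \ref{thm:main}, because no type is lost when each component of $G\setminus v$ is replaced by a path of the same order hanging from $v$. We have not been able to consult the proof in \cite{bf}, so the comparison that follows is with \cite{tom}.

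Tom reduces Theorem \ref{thm:main} to finding a partition whose partial sums, in every order, meet a certain interval. In the hardest range, he looks for an integer $q$ and a window of part sizes that is narrow enough for any $q$ parts to add up into the interval, yet wide enough to represent $n$. This takes four cases of numerical estimates when a parameter $c$ is at least $500$, and two computer searches when $c<500$.

We keep the reduction, and we choose $q$ and the total number of parts $t$ at the same time. If $n$ is split into $t$ nearly equal parts, then any $q$ of them add up to nearly $qn/t$. So we only need a fraction $q/t$ with small denominator for which $qn/t$ is near the middle of the interval, and Dirichlet's pigeonhole argument supplies one.

Section \ref{section:main} contains the whole proof of Theorem \ref{thm:main}, and it relies on no outside result. Tom also proves a finer statement, which covers some cut vertices leaving only three components. In the Appendix we derive that statement from the same two lemmas, again without a computer.

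\section{Background}\label{section:background}

Graphs are finite and simple. The \emph{order} of a graph or of a component is its number of vertices, and $G\setminus v$ is the graph that remains when the vertex $v$ is removed from $G$. We write $\lambda\vdash n$ when $\lambda=(\lambda_1,\ldots,\lambda_t)$ is a weakly decreasing list of positive integers, its \emph{parts}, with total $n$. By a \emph{sum of $q$ parts} of $\lambda$ we mean a number $\sum_{i\in Q}\lambda_i$, where $Q$ is a $q$-element subset of $\{1,\ldots,t\}$.

\begin{definition}
A \emph{connected partition} of a graph is a partition of its vertex set into \emph{blocks}, each of which induces a connected subgraph. Its \emph{type} is the list of block sizes in weakly decreasing order.
\end{definition}

\begin{definition}
For $1\leq t\leq n$, the \emph{balanced partition} $\lambda^{(t)}$ is the unique partition of $n$ into $t$ parts, any two of which differ by at most $1$.
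\end{definition}

Each part of $\lambda^{(t)}$ is $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$. Thus, for an integer $x$, all parts are at least $x$ if $tx\leq n$, and all parts are at most $x$ if $n\leq tx$.

\begin{example}\label{ex:spider}
The \emph{spider} $S(34,22,8,2)$ consists of a vertex $v$ with four paths, of orders $34$, $22$, $8$, and $2$, hanging from it. It has $n=67$ vertices and is missing a connected partition of type $\lambda^{(5)}=(14,14,13,13,13)$. Indeed, the four paths have room for at most $2$, $1$, $0$, and $0$ blocks of these sizes, and only one block contains $v$.
\end{example}

\section{Proof of main result}\label{section:main}

We name the orders of the components as in \cite{tom}.

\begin{notation}\label{notation}
Let $v$ be a vertex of an $n$-vertex graph $G$ such that $G\setminus v$ has components $A,B,C_1,\ldots,C_k$, with $k\geq1$, of orders
\begin{equation*}
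a\geq b\geq c_1\geq\cdots\geq c_k.
\end{equation*}
Put $c=c_1+\cdots+c_k$, so that $n=a+b+c+1$. Define an open interval and its midpoint by
\begin{equation*}
I=(b,\,b+c+1)=(b,\,n-a)\qquad\text{and}\qquad z=b+\frac{c+1}2.
\end{equation*}
Since $a\geq b$, we have $z\leq n/2$.
\end{notation}

Either hypothesis of Theorem \ref{thm:main} gives $c_2+\cdots+c_k\geq2$, so it is enough to prove the following.

\begin{theorem}\label{thm:balanced}
If $c\geq c_1+2$, then $G$ is missing a connected partition of type $\lambda^{(t)}$ for some $t$.
\end{theorem}

We use two lemmas. The first generalizes the count in Example \ref{ex:spider} and is a variant of \cite[Lemmas 3.7 and 3.9]{tom}.

\begin{lemma}\label{lem:count}
Let $\lambda\vdash n$ have $t$ parts, all greater than $c_1$. Then $G$ is missing a connected partition of type $\lambda$ if either
\begin{enumerate}
\item[(i)] every part of $\lambda$ is at most $c$, or
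\item[(ii)] for some integer $0<q<t$, every sum of $q$ parts of $\lambda$ lies in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a connected partition of type $\lambda$. A block that avoids $v$ lies in one component of $G\setminus v$. It is too large for any $C_i$, so it lies in $A$ or in $B$. The block of $v$ therefore contains every $C_i$ and has more than $c$ vertices, which rules out (i).

Under (ii), any $q$ blocks cover more than $b$ vertices. Any $t-q$ blocks cover more than $a$ vertices, because the other $q$ cover fewer than $n-a$. So $B$ contains at most $q-1$ blocks and $A$ contains at most $t-q-1$. With the block of $v$, this makes at most $t-1$ blocks, a contradiction.
\end{proof}

The second lemma chooses $q$ and $t$. The first half of its proof is Dirichlet's argument for rational approximation \cite[Section 11.3]{hardywright}.

\begin{lemma}\label{lem:pigeon}
Let $m$ be a positive integer with $m\leq z$. There are integers $0<q<t\leq n/m$ such that $|qn-tz|<m$ and every sum $s$ of $q$ parts of $\lambda^{(t)}$ satisfies
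\begin{equation}\label{eq:close}
|s-z|<\frac{m+q(t-q)}t.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\lfloor n/m\rfloor$, and mark the $N+1$ points $0,z,2z,\ldots,Nz$ on the circle $\mathbb R/n\mathbb Z$. Two of them are at distance at most $n/(N+1)<m$. Subtracting them gives integers $1\leq t\leq N$ and $q$ with $|qn-tz|<m$. Since $tz\geq m$ and $tn-tz\geq m$, we must have $0<q<t$.

Now write $\lambda^{(t)}=(\lambda_1,\ldots,\lambda_t)$ and $s=\sum_{i\in Q}\lambda_i$ with $|Q|=q$. Then
\begin{equation*}
ts-qn=(t-q)s-q(n-s)=\sum_{i\in Q}\sum_{j\notin Q}(\lambda_i-\lambda_j).
\end{equation*}
Each of the $q(t-q)$ terms on the right is $0$ or $\pm1$. Hence
\begin{equation*}
t|s-z|\leq|ts-qn|+|qn-tz|<q(t-q)+m.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $m=c_1+1$, so that $m+1\leq c$. Whenever $t\leq n/m$, all parts of $\lambda^{(t)}$ are greater than $c_1$, as Lemma \ref{lem:count} requires.

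If $n\geq m^2$, take $t=\lfloor n/m\rfloor\geq m$. Then $n<tm+m\leq t(m+1)\leq tc$, so all parts of $\lambda^{(t)}$ are at most $c$ and Lemma \ref{lem:count}(i) applies.

If $n<m^2$, take $q$ and $t$ from Lemma \ref{lem:pigeon}, which is allowed because $m\leq b+1\leq z$. Then $2\leq t<m$. As $q(t-q)\leq t^2/4$, every sum $s$ of $q$ parts of $\lambda^{(t)}$ satisfies
\begin{equation*}
|s-z|<\frac mt+\frac t4=\frac{m+1}2-\frac{(t-2)(2m-t)}{4t}\leq\frac{c+1}2.
\end{equation*}
So $s\in I$ and Lemma \ref{lem:count}(ii) applies.
\end{proof}

Theorem \ref{thm:main} is now proved.

\begin{remark}
For $n\geq m^2$, the idea of using two consecutive part sizes that are both at most $c$ comes from \cite{tom}. This is the case that needs $c\geq c_1+2$ rather than $c\geq c_1+1$. The weaker hypothesis is not enough, since $S(6,4,1,1)$ has connected partitions of all types \cite[Proposition 3.18]{tom}.
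\end{remark}

\section{Appendix}\label{section:appendix}

Nothing in this section is needed for Theorem \ref{thm:main}. We prove Tom's finer statement, whose first three parts allow $c<c_1+2$. Tom combines those parts with a result of Zheng to show that no spider with four legs is $e$-positive \cite[Theorem 1.6]{tom}. His computer searches occur in Part (3).

\begin{theorem}\cite[Theorem 3.2]{tom}\label{thm:finer}
In Notation \ref{notation}, let $c\geq2$. Each of the following conditions forces $G$ to be missing a connected partition of some type.
\begin{enumerate}
\item $b\leq2c-2$.
\item $b=2c-1$ and $c\geq c_1+1$.
\item $2c\leq b\leq c^2/2$.
\item $b\geq c^2/2$ and $c\geq c_1+2$.
\end{enumerate}
\end{theorem}

Part (4) is contained in Theorem \ref{thm:balanced}. For each of the others, we find a balanced partition to which Lemma \ref{lem:count}(ii) applies. In Parts (1) and (2) we use the same values of $q$ as Tom.

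\begin{proof}[Proof of Part (1)]
Let $t=\lfloor n/(b+1)\rfloor\geq2$. Since $b\leq t(c-1)$, we have
\begin{equation*}
t(b+1)\leq n\leq t(b+1)+b\leq t(b+c).
\end{equation*}
So every part of $\lambda^{(t)}$ lies in $I$, and in particular exceeds $c_1$. Take $q=1$.
\end{proof}

\begin{proof}[Proof of Part (2)]
Here $n\geq5c-1$, so $t=\lfloor n/c\rfloor\geq4$. The parts of $\lambda^{(t)}$ are at least $c>c_1$, and their excesses over $c$ add up to $n-tc\leq c-1$. Any sum of two parts is therefore at least $2c=b+1$ and at most $3c-1=b+c$. Take $q=2$.
\end{proof}

\begin{proof}[Proof of Part (3)]
The hypothesis forces $c\geq4$. Put $m=c+1$, and note that $m\leq z<m^2/2$. Take $q$ and $t$ from Lemma \ref{lem:pigeon}. The parts of $\lambda^{(t)}$ are at least $m>c_1$. Since $t\leq n/m$ and $n\geq2m$, we have
\begin{equation*}
q<\frac{tz+m}n\leq\frac zm+\frac12<\frac{m+1}2,
\end{equation*}
so $2q\leq m$. The interval $I$ has length $m$, so by \eqref{eq:close} we are done if
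\begin{equation*}
2q(t-q)\leq m(t-2).
\end{equation*}
This holds when $q\geq2$, because $2q\leq m$. It holds when $q=1$ and $t\geq3$, because $m\geq4$.

We are left with $q=1$ and $t=2$. In this case $a-b=n-2z<m$, so $a\leq b+c$. If $a<b+c$, then $2(b+1)\leq n\leq2(b+c)$, so both parts of $\lambda^{(2)}$ lie in $I$ and we are again done.

Finally, suppose that $a=b+c$. Write $b=pc+r$ with $0\leq r<c$, and let $d=c-2p$. The bounds on $b$ give $p\geq2$ and $d\geq0$. We have $r<p(d+1)$, because
\begin{align*}
r&<c=2p+d\leq p(d+1)&&\text{if }d\geq2,\\
r&\leq\tfrac12c^2-pc=pd+\tfrac12d^2<p(d+1)&&\text{if }d\leq1.
\end{align*}
Hence the integer $x=\lfloor b/p\rfloor+1=c+\lfloor r/p\rfloor+1$ satisfies $c<x\leq c+d+1$ and $b<px\leq b+p$. It follows that
\begin{equation*}
(2p+1)x\leq2(b+p)+c+d+1=2b+2c+1=n,
\end{equation*}
so every part of $\lambda^{(2p+1)}$ is at least $x>c_1$. Any $p$ of these parts add up to more than $b$, while the other $p+1$ add up to more than $b+c=a$. Thus every sum of $p$ parts lies in $I$, and Lemma \ref{lem:count}(ii) applies.
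\end{proof}

\end{document}
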